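# Joint Bayesian Variable and DAG Selection Without Sparsity of the Regression Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study high-dimensional linear regression with covariates that follow a sparse Gaussian directed acyclic graph (DAG) model. Existing joint selection theory needs the regression coefficients to be sparse, with all nonzero entries large. We remove both requirements. Our hierarchical model combines a DAG-Wishart prior with a spike and slab prior along the columns of the precision matrix. For every bounded coefficient vector, even one with no zero entries, the joint posterior recovers the DAG and contracts in the supremum norm at the minimax rate $\sqrt{\log p/n}$. It therefore finds every effect above this level and selects no null variable. With a separate sample of covariates, the minimax rate is attained without an ordering or a minimum edge strength. In contrast, the inclusion indicators of the usual Markov random field posterior must either miss much larger effects or select a null variable.

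## 1. Introduction

Bayesian variable selection is now routine in studies with far more covariates than observations. Its consistency theory rests on two conditions: few coefficients are nonzero, and none of those is small (Narisetty and He, 2014; Castillo, Schmidt-Hieber and van der Vaart, 2015). In genomics both are doubtful, since a few strong effects often sit on a background of very many weak ones (Boyle, Li and Pritchard, 2017). Sparsity is more credible for the network among the covariates.

Several authors have built this network into the prior. Li and Zhang (2010) place a Markov random field (MRF) prior on the inclusion indicators over a known graph. Peterson, Stingo and Vannucci (2016) learn the graph together with the regression. Cao and Lee (2021) combine an MRF prior with a DAG-Wishart prior and prove joint strong selection consistency. Their theorem still needs both conditions on the coefficients.

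Less is known about individual coefficients when these conditions fail. The supremum norm bound of Castillo, Schmidt-Hieber and van der Vaart (2015) needs sparse coefficients and nearly orthogonal covariates. Hahn et al. (2018), Yang (2019) and Castillo et al. (2024) tailor the prior to prespecified coefficients, and the theory in the last two again assumes sparsity. Sáenz and Sur (2026) describe posterior marginals when $p$ is proportional to $n$. On the frequentist side, columns of the precision matrix are the correction directions of the debiased Lasso (Zhang and Zhang, 2014; van de Geer et al., 2014). Bradic, Fan and Zhu (2022) show that one coefficient of a dense model can be estimated well when its column is sparse.

In this paper, we show that a single joint posterior can use sparsity of the network in place of sparsity of the regression, for all coefficients at once (Theorem 1). To our knowledge, this is the first supremum norm contraction theorem for dense coefficients with $p\gg n$. Theorem 2 treats an unknown ordering, and Theorem 3 shows that the rates are optimal. Theorem 4 shows that the usual inclusion indicators cannot give the same guarantee.

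The usual prior mass and testing argument is unavailable here, because no procedure is consistent in Euclidean norm on this class when $p\gg n$. We use instead a leave-one-out inequality that holds for an arbitrary joint prior (Proposition 1). Leave-one-out arguments for the Lasso appear in Javanmard and Montanari (2018). The new difficulty is that the posterior learns the network from the same data.

Section 2 gives background, Section 3 specifies the model, and Section 4 states the results. Section 5 is a discussion. All proofs are in the Supplementary Materials.

## 2. Preliminaries

### 2.1 Gaussian DAG models

Write a precision matrix as $\Omega=LD^{-1}L^T$, with $L$ unit lower triangular and $D=\mathrm{diag}(D_1,\dots,D_p)$. Let $\ell_i$ be the $i$th column of $L$. The associated DAG $\mathscr D$ gives vertex $i$ the parents $pa_i=\{l>i:L_{li}\ne0\}$. The *moral graph* joins each vertex to its parents and joins any two parents of a common child. It contains the off-diagonal support of $\Omega$.

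Let $e_j$ be the $j$th basis vector and put
$$w_j(\Omega)=\Omega e_j/\Omega_{jj}.$$
If $x\sim N_p(0,\Omega^{-1})$, then $x^Tw_j(\Omega)$ is the residual of $x_j$ on the other coordinates. It is independent of them and has variance $1/\Omega_{jj}$.

### 2.2 DAG-Wishart distribution

We use the DAG-Wishart distribution of Ben-David et al. (2016) with identity scale and shapes $|pa_i|+4$. Under it the pairs $(\ell_i,D_i)$ are independent, with
$$D_i\sim IG(1,1/2),\qquad L_{pa_i,i}\mid D_i\sim N(0,D_iI).$$

Throughout, $\mathrm{Lap}(\mu)$ has density $\mu e^{-\mu|t|}/2$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $X_j$ is the $j$th column of $X$.

## 3. Model Specification

Fix $M\ge4$ and a degree bound $k\ge1$. Put $\lambda=\sqrt{n\log p}$, $q=p^{-A}$ and $\rho=p^{-Bk}$. The $n\times p$ design $X$ has rows $x_1,\dots,x_n$. The hierarchical model is

$$Y\mid X,\beta,\sigma^2\sim N_n(X\beta,\sigma^2I),\qquad x_i\mid\Omega\overset{iid}{\sim}N_p(0,\Omega^{-1}),\tag{3.1}$$

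$$\pi(\mathscr D)\propto\prod_i\rho^{|pa_i|}\,\mathbb I\{|pa_i|\le k\},\qquad (L,D)\mid\mathscr D\sim\text{DAG-Wishart},\tag{3.2}$$

$$\beta=u+\Omega v,\tag{3.3}$$

$$u_j\overset{iid}{\sim}(1-q)\delta_0+q\,\mathrm{Lap}(1/n),\qquad v_j\overset{iid}{\sim}(1-q)\delta_0+q\,\mathrm{Lap}(\lambda).\tag{3.4}$$

The DAG-Wishart law is conditioned on $\|\ell_i\|\le2M$ and $D_i\in[1/(2M),2M]$ for all $i$. The variance $\sigma^2$ has any prior on $[1/M,M]$. The blocks $(\mathscr D,L,D)$, $u$, $v$ and $\sigma^2$ are a priori independent.

**Remark 1.** Suppose a null variable has many parents, each with an effect too weak to detect. A sparse prior prefers to credit their combined effect to the child, as in the synthetic associations of Dickson et al. (2010). The term $v_j\Omega e_j$ lets the posterior move this effect from variable $j$ to its neighbors at the price of one parameter.

## 4. Joint Selection Consistency

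The data are generated from (3.1) with parameters $(\beta_0,\Omega_0,\sigma_0^2)$. Let $\bar P$ denote their law, $\mathscr D_0$ the true DAG, $\Sigma_0=\Omega_0^{-1}$ and $w_{0j}=w_j(\Omega_0)$. We assume throughout that $n\le p$ and $\log p=o(n)$.

A statement holds *with high posterior probability* if the $\bar P$-expectation of its posterior probability tends to one, uniformly over the parameters allowed by the assumptions.

**Assumption 1.** The eigenvalues of $\Omega_0$ and the variance $\sigma_0^2$ lie in $[1/M,M]$, and $\|\beta_0\|\le M$.

This is the only condition on $\beta_0$. It keeps the variance of the response bounded, and it allows all $p$ coefficients to be nonzero.

**Assumption 2.** The moral graph of $\mathscr D_0$ has maximum degree at most $k$, and $k^3\log p/n\to0$. The nonzero off-diagonal entries of $L_0$ have magnitude at least $s_n$, where $k\log p/(ns_n^2)\to0$.

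The condition on $s_n$ has the same form as in Cao and Lee (2021). The degree condition is stronger than theirs, which restricts only the number of parents.

**Assumption 3.** $A$ and $B$ are constants with $A\ge A_0(M)$ and $B\ge B_0(M,A)$.

The thresholds $A_0$ and $B_0$ come from the proofs. Neither depends on $\beta_0$.

### 4.1 Strong selection consistency with dense coefficients

**Theorem 1.** *Under Assumptions 1–3, there is a constant $C=C(M,A)$ such that, with high posterior probability,*
$$\mathscr D=\mathscr D_0\qquad\text{and}\qquad\|\beta-\beta_0\|_\infty\le C\sqrt{\frac{\log p}{n}}.$$

Take $\tau_n\ge C\sqrt{\log p/n}$ and define the selected model by $\gamma=\{j:|\beta_j|>\tau_n\}$. The triangle inequality gives the following.

**Corollary 1.** *Under Assumptions 1–3, with high posterior probability, $\mathscr D=\mathscr D_0$ and*
$$\{j:|\beta_{0j}|>2\tau_n\}\subseteq\gamma\subseteq\{j:\beta_{0j}\ne0\}.$$
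*In particular, suppose every nonzero coefficient exceeds $2\tau_n$ in magnitude. Then the posterior probability of the true pair of model and DAG tends to one.*

The last statement is joint strong selection consistency. It allows true models with order $n/\log p$ variables, whereas Cao and Lee (2021) require $o(\sqrt{n/\log p})$.

The main tool is the next result. Write $R=Y-X\beta$ and $Z_j=Xw_{0j}$.

**Proposition 1.** *Suppose Assumption 1 holds. For every $C_1$ there is $c_0=c_0(M,C_1)>0$ with the following property. Take any prior on $(\beta,\Omega,\sigma^2)$ with $\sigma^2\ge1/M$, any constant $K\geq1$, and any fixed set $\mathcal A$ of at most $2p$ vectors. Call a parameter value regular if:*

- **(R1)** *$\|R\|^2\le C_1n$, $\|X^TR\|_\infty\le K\lambda$ and $\|\beta\|_\infty\le n^3$.*
- **(R2)** *$\beta=\beta'+\zeta$, where $\beta'$ is a linear combination of at most $c_0n/\log p$ elements of $\mathcal A$, and $\|X\zeta\|+\sqrt n\|\zeta\|_\infty\le c_0\sqrt n$.*
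- **(R3)** *$\Omega_{jj}\le2M$ and $\|w_j(\Omega)-w_{0j}\|_1\le1$ for all $j$.*

*Then, with high posterior probability, either the parameter is not regular or*
$$|\beta_j-\beta_{0j}|\le C(M,C_1,K)\,\frac{|Z_j^TR|+\lambda}{n}\qquad\text{for all }j.$$

### 4.2 Unknown ordering and minimax optimality

Suppose now that $N\ge n$ further covariate vectors are available, with sample covariance $\Gamma$. If there are none, half of the rows can be set aside. Let $\hat w_j$ minimize $w^T\Gamma w$ subject to $w_j=1$ and $\|w\|_0\le k+1$. Replace (3.2)–(3.3) by
$$\beta=u+\textstyle\sum_jv_j\hat w_j,\tag{4.1}$$
and keep (3.4) and the likelihood of $Y$ given $X$.

**Assumption 4.** Each column of $\Omega_0$ has at most $k$ nonzero off-diagonal entries, and $k\log p/N\to0$.

This involves no ordering and no minimum edge strength. Put
$$r_{n,N}=\sqrt{\frac{\log p}{n}}+\sqrt{\frac{k\log p}{N}}\,\min\Big\{1,\sqrt{\frac{k\log p}{n}}\Big\}.$$

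**Theorem 2.** *Under Assumptions 1 and 4, with $A\ge A_0(M)$ constant, the prior (4.1) gives $\|\beta-\beta_0\|_\infty\le Cr_{n,N}$ with high posterior probability.*

**Theorem 3.** *Let $k\le p^{1/5}$. For an absolute constant $c>0$,*
$$\liminf_{n\to\infty}\ \inf_{\hat\beta}\ \sup\ \bar P\big(\|\hat\beta-\beta_0\|_\infty\ge c\,r_{n,N}\big)\ge\tfrac12,$$
*where the supremum is over Assumptions 1 and 4. The same bound with $\sqrt{\log p/n}$ in place of $r_{n,N}$ holds when $\Omega_0=I$ is known.*

Thus the rates in Theorems 1 and 2 cannot be improved. For $N=n$, the second term of $r_{n,N}$ is the $k\log p/n$ found for a single coefficient by Cai and Guo (2017) and Bradic, Fan and Zhu (2022). Our lower bound uses the same type of mixture.

### 4.3 Behavior of the MRF posterior

Call a random distribution $\pi(\gamma)\propto\psi_\gamma$ on models *local* if two conditions hold:

- $\psi_{\{1\}}$ is a function of $(Y,X_1)$;
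- $\psi_\gamma$ is a function of $(Y,X_{-1})$ whenever $1\notin\gamma$.

Point-mass spike and slab priors that ignore the network, $g$-priors and BIC weights are local. So is the marginal posterior of $\gamma$ in Cao and Lee (2021), with the MRF kernel as the weight of $(\gamma,\mathscr D)$ and shapes $|pa_i|+\text{const}$. There
$$\psi_\gamma=e^{-a|\gamma|}\,m(Y\mid X_\gamma)\,E\big[e^{b\gamma^TG\gamma}\mid X\big],$$
up to a restriction on $|\gamma|$. Here $G$ is the adjacency matrix, and the expectation is over the DAG given $X$ alone. That distribution factorizes over vertices, and the factors for vertices $2,\dots,p$ do not involve $X_1$. Locality therefore holds for all $a$ and $b$.

**Theorem 4.** *Let $k\le p^{1/5}$ and $k\log p\le n$. Let $P_*$ be the law with*
$$\Omega_0=I,\qquad\beta_0=\Delta e_1,\qquad\sigma_0^2=1+\Delta^2,\qquad\Delta=\sqrt{k\log p/(32n)}.$$
*Suppose a local distribution satisfies $\pi(\gamma=\{1\})\to1$ in $P_*$-probability. Then there are parameters with $\beta_{01}=0$ under which $\pi(1\in\gamma)\to1$ in probability. They satisfy Assumption 1, and also Assumption 2 if $k^3\log p/n\to0$.*

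A local method that finds an isolated effect of order $\sqrt{k\log p/n}$ must therefore make false discoveries elsewhere in the class. Corollary 1 finds effects smaller by a factor of order $\sqrt k$ and makes none.

## 5. Discussion

We have shown that a joint posterior can select variables at the optimal threshold when only the covariate network is sparse. The network enters the prior through directions for the coefficients, and Theorem 4 shows that rewarding edges among the selected variables is not enough.

Several limitations remain. The proofs use Gaussian covariates, and the priors use the bounds $k$ and $M$. Theorem 1 needs a known ordering and a minimum edge strength, which Theorem 2 avoids only by using separate rows. We do not know whether $k^3$ in Assumption 2 can be reduced to $k^2$. We make no claim about efficient sampling from these posteriors.

## Supplementary Materials

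Constants $C$ and $c$ may change from line to line. Inequalities are for large $n$.

### S1. Auxiliary results

Let $\hat\Sigma=X^TX/n$. The standard bound on Gaussian singular values (Davidson and Szarek, 2001) and a union bound give the following. For $1\le m\le n/\log p$, with probability tending to one,
$$\max_{|T|\le m}\|\hat\Sigma_{TT}-\Sigma_{0,TT}\|\le C\sqrt{m\log p/n}.\tag{S.1}$$
Take $m=\lfloor n/\log p\rfloor$ and split a vector into blocks of $m$ entries in decreasing order of magnitude. This yields
$$\|X\zeta\|\le C\big(\sqrt n\|\zeta\|+\sqrt{\log p}\,\|\zeta\|_1\big)\quad\text{for all }\zeta.\tag{S.2}$$

We work on the event $\mathcal E$ that $\|Y\|^2\le2(M^3+M)n$ and that $\|X_j\|^2,\|Z_j\|^2\le2Mn$ for all $j$. Its probability tends to one.

**Lemma 1.** *Let $\pi_\mu=(1-q)\delta_0+q\,\mathrm{Lap}(\mu)$ with $1/n\le\mu\le\lambda$. Let $f(t)=\exp(-\|y-tz\|^2/2\sigma^2)$ with $a=\|z\|^2/\sigma^2\le Cn$.*

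*(i) For every $h$, $\int f(t+h)\,\pi_\mu(dt)\le p^{A+4}e^{\mu|h|}\int f\,d\pi_\mu$.*

*(ii) For a large constant $K$, the probability measure proportional to $f\,d\pi_\mu$ gives mass at most $p^{-3}$ to $\{t:|z^T(y-tz)|>K\lambda\sigma^2\}$.*

*Proof.* We have $f(h+s)+f(h-s)\ge2f(h)e^{-as^2/2}$. Integrating the slab over $|t-h|\le1/n$ gives
$$\int f\,d\pi_\mu\ge p^{-A-3}e^{-\mu|h|}f(h).\tag{S.3}$$
In (i), the atom contributes at most $f(h)$, and the slab contributes at most $e^{\mu|h|}\int f\,d\pi_\mu$. Now apply (S.3).

For (ii), let $\hat t$ maximize $f$ and put $s=t-\hat t$. The set in question is $\{a|s|>K\lambda\}$. On it, for $K\ge8$,
$$as^2/2\ge K^2\lambda^2/(4a)+2\lambda|s|.$$
Use (S.3) at $h=\hat t$, together with $\mu|\hat t|\le\mu|t|+\lambda|s|$. The mass is then at most
$$p^{A+3}e^{-K^2\lambda^2/(4a)}\int e^{\mu|t|-\lambda|t-\hat t|}\pi_\mu(dt)\le2p^{A+3}e^{-K^2\lambda^2/(4a)}.$$
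Since $\lambda^2/a\ge c\log p$, this proves (ii). ∎

Put $m(y)=\int\exp(-\|y-Xu\|^2/2\sigma^2)\,d\Pi(u)$, where $\Pi$ is the prior. Applying Lemma 1(i) one coordinate at a time gives
$$m(y-Xh)\le p^{(A+4)\|h\|_0}\,e^{\|h\|_1/n}\,m(y).\tag{S.4}$$

**Lemma 2.** *Let $A\ge4$, and let $\beta=u+Wv$ with $W=\Omega$ or $W=(\hat w_1,\dots,\hat w_p)$. There is $C_1=C_1(M)$ such that, with high posterior probability,*
$$\|R\|^2\le C_1n,\quad\|u\|_1\le C_1n^2,\quad\|v\|_1\le\frac{C_1n}{\lambda},\quad\|u\|_0+\|v\|_0\le\frac{C_1n}{A\log p}.$$
*Moreover, $\|X^TR\|_\infty\le C\lambda$, and $|(XWe_j)^TR|\le C\lambda$ for every $j$ with $\|XWe_j\|^2\le Cn$.*

*Proof.* Condition on $W$ and $\sigma^2$. The posterior of $(u,v)$ is proportional to its prior times $e^{-\|R\|^2/2\sigma^2}\le1$. The point $u=v=0$ has prior mass at least $1/2$. So on $\mathcal E$ the normalizing constant is at least $e^{-C_0n}/2$, where $C_0=C_0(M)$. This gives the bound on $\|R\|$.

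It also shows that an event has posterior probability at most $2e^{C_0n}$ times its prior probability. The next three bounds then follow from the prior inequalities
$$E\exp\Big(\frac{\|u\|_1}{2n}+\frac{\lambda\|v\|_1}{2}\Big)\le(1+q)^{2p}\le2,\qquad\Pi(\|u\|_0+\|v\|_0\ge s)\le(2pq)^s.$$
For the last claims, apply Lemma 1(ii) to each $u_j$ and $v_j$ given all other parameters, and take a union bound. ∎

### S2. Proof of Proposition 1

Fix $j$. Write $Z=Z_j\sim N(0,\nu I)$, where $\nu=1/\Omega_{0,jj}\in[1/M,M]$. For any vector $b$, put $b^\perp=b-b_jw_{0j}$. Its $j$th entry is zero, so $Xb^\perp$ depends only on $X_{-j}$, which is independent of $Z$. With $\epsilon=Y-X\beta_0$,
$$R=\epsilon+(\beta_{0j}-\beta_j)Z+X(\beta_0^\perp-\beta^\perp).$$

For $t,t'\in n^{-1}\mathbb Z$, consider the cell
$$t\le\beta_{0j}-\beta_j<t+1/n,\qquad t'\le\Omega_{jj}<t'+1/n.$$
By (R1) and (R3), a fixed collection of at most $p^7$ triples $(j,t,t')$ covers all regular parameters. For one such triple put
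$$\xi=\epsilon+tZ,\qquad\omega^2=\sigma_0^2+t^2\nu,\qquad R_t=\xi+X(\beta_0^\perp-\beta^\perp).$$
On $\mathcal E$ and within the cell, $\|R-R_t\|\le\sqrt{2M/n}$. Gaussian regression gives
$$Z=(t\nu/\omega^2)\,\xi+Z',\tag{S.5}$$
where $Z'\sim N(0,\nu'I)$ with $\nu'\le M$, and $Z'$ is independent of $(\xi,X_{-j})$.

**Step 1: regular parameters do not fit the noise.** For $T\subseteq\mathcal A$, let $P_T$ project onto the span of $X\beta_0^\perp$ and $\{Xa^\perp:a\in T\}$. This span is independent of $\xi\sim N(0,\omega^2I)$.

Use $P(\chi^2_d>2d+3x)\le e^{-x}$, the corresponding lower tail bound, and a union bound. With probability tending to one, for all triples and all $|T|\le c_0n/\log p$,
$$\|P_T\xi\|^2\le9c_0n\omega^2,\qquad\tfrac34n\omega^2\le\|\xi\|^2\le2n\omega^2.$$

For a regular parameter in the cell, (R2) gives $R_t=\xi+f+r$. Here $f$ lies in the range of such a $P_T$, and $r=-X\zeta^\perp$ has norm at most $\sqrt{2M}c_0\sqrt n$. By (R1) and $\omega^2\ge1/M$, we have $\|f\|\le C\omega\sqrt n$. Hence
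$$\xi^TR_t=\|\xi\|^2+(P_T\xi)^Tf+\xi^Tr\ge n\omega^2\big(\tfrac34-C\sqrt{c_0}\big)\ge\tfrac12n\omega^2,\tag{S.6}$$
if $c_0$ is small in terms of $M$ and $C_1$ only.

**Step 2: the dependence of the posterior on $Z'$.** Put $d=w_j(\Omega)-w_{0j}$, so that $d_j=0$, and put $h=-\Omega_{jj}Xd$. Under $\Omega$, the density of $X_j$ given $X_{-j}$ is proportional to
$$\Omega_{jj}^{n/2}\exp(-\Omega_{jj}\|Z+Xd\|^2/2).$$
By (S.5), the joint likelihood at the parameter $\theta$ therefore equals
$$F(\theta)\exp\Big(-\tfrac12\Omega_{jj}\|Z\|^2+Z'^Th-\frac{\|R\|^2}{2\sigma^2}\Big),$$
where $F$ depends on the data only through $(\xi,X_{-j})$.

Let $\mathcal C$ be the set of parameters in the cell that satisfy (R3) and
$$\|R_t\|^2\le2C_1n,\qquad\|X_{-j}^TR_t\|_\infty\le2K\lambda.$$
On $\mathcal E$ it contains every regular parameter in the cell. Define
$$dQ=F\,e^{-\|R_t\|^2/2\sigma^2}\,\mathbb I_{\mathcal C}\,d\Pi,\qquad dQ_z=\frac{e^{z^Th}\,dQ}{\int e^{z^Th}\,dQ}.$$
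Cells with $Q=0$ have no regular posterior mass and can be ignored. The objects $\mathcal C$, $h$, $R_t$ and $Q$ depend on the data only through $(\xi,X_{-j})$.

On $\mathcal E$ and $\mathcal C$, replacing $R$ by $R_t$ and $\Omega_{jj}\|Z\|^2$ by $t'\|Z\|^2$ changes the log likelihood by at most a constant. So for every set $H$,
$$\Pi(H\cap\mathcal C\mid X,Y)\le C\,Q_{Z'}(H).\tag{S.7}$$

**Step 3: a Gaussian shift.** For any two points $\theta,\theta'\in\mathcal C$, Hölder's inequality gives
$$|R_t(\theta)^Th(\theta')|\le4MK\lambda.$$
Let $g(z,\theta)=(dQ_z/dQ)(\theta)$. For any scalar $b$, shifting $z$ by $b\nu'R_t(\theta)$ changes the numerator and the denominator of $g$ by factors within $e^{\pm4|b|M^2K\lambda}$.

Condition on $(\xi,X_{-j})$ and use the Gaussian shift formula for $Z'$:
$$E\int e^{bZ'^TR_t}\,dQ_{Z'}=\int e^{b^2\nu'\|R_t\|^2/2}\,E\,g(Z'+b\nu'R_t,\theta)\,dQ(\theta)\le e^{b^2MC_1n+8|b|M^2K\lambda}.$$
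The last step uses $\int g(z,\theta)\,dQ(\theta)=1$.

For $b=\pm\lambda/n$ the right side is at most $p^C$. Markov's inequality then gives, for a large constant $C'$,
$$E\,Q_{Z'}(|Z'^TR_t|>C'\lambda)\le p^{-8}.$$
Combine this with (S.7) and sum over the triples. With high posterior probability, a regular parameter satisfies $|Z'^TR_t|\le C'\lambda$ in its cell, for every $j$.

**Step 4: conclusion.** By (S.5) and (S.6),
$$\tfrac12n\nu|t|\le\frac{|t|\nu}{\omega^2}\,\xi^TR_t\le|Z^TR_t|+|Z'^TR_t|\le|Z^TR|+2M+C'\lambda.$$
Since $|\beta_j-\beta_{0j}|\le|t|+1/n$, the proposition follows. ∎

### S3. Proof of Theorem 1

Take $C_1$ from Lemma 2 and $c_0$ from Proposition 1, and set $A_0=\max\{4,C_1/c_0\}$. Put $\delta=\sqrt{k\log p/n}$, so that $k\delta\to0$.

**Step 1: the response has little influence on any one parent set.** Call $(pa_i,\ell_i,D_i)$ the $i$th family. Condition on $\sigma^2$, on the other families, and on a value of $v$ with $\|v\|_1\le n$. This last bound holds with high posterior probability by Lemma 2. Integrate out $u$.

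The conditional posterior of the family is then its posterior given $X$ alone, reweighted by $m(Y-X\Omega v)$. Since $\Omega=\sum_i\ell_i\ell_i^T/D_i$, changing the family changes $\Omega v$ by a vector $h$ with
$$\|h\|_0\le2k+2,\qquad\|h\|_1\le C\sqrt k\,n.$$
By (S.4), the weight varies by a factor of at most $p^{Ck}$.

**Step 2: recovery of the DAG.** Drop the index $i$. The family has likelihood
$$\mathcal L(\ell,D)=D^{-n/2}\exp(-n\ell^T\hat\Sigma\ell/2D).$$
The true values satisfy $\|\ell_0\|\le M$ and $D_0\in[1/M,M]$.

Put $g=\ell-\ell_0$ and $\hat D=\ell_0^T\hat\Sigma\ell_0$. The vector $g$ is supported on at most $2k$ indices larger than $i$, and $\Sigma_0\ell_0$ vanishes on those indices. By (S.1),
$$|\hat D-D_0|\le C\delta,\qquad\ell^T\hat\Sigma\ell\ge\hat D+\|g\|^2/(4M)-C\delta^2.$$
Also $\log x+1/x-1\ge c(x-1)^2$ on compact subsets of $(0,\infty)$. It follows that
$$\log\frac{\mathcal L(\ell,D)}{\mathcal L(\ell_0,\hat D)}\le-cn\big\{\|g\|^2+(D-D_0)^2\big\}+Ck\log p.$$

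Within distance $1/n$ of $(\ell_0,\hat D)$, the left side is at least $-C$. Given the true parent set $P_0$, that neighborhood has prior mass at least $p^{-Ck}$. Combine this with Step 1. A set $H$ of families with parent set $P$ has conditional posterior probability at most
$$p^{C_2k}\,\rho^{|P|-|P_0|}\,\sup_H\exp\big[-cn\{\|g\|^2+(D-D_0)^2\}\big],\tag{S.8}$$
where $C_2$ depends only on $M$ and $A$.

Now $\|g\|^2\ge|P_0\setminus P|\,s_n^2$, and $cns_n^2\ge2Bk\log p$ for large $n$. So (S.8) is at most $p^{C_2k}\rho^{|P\triangle P_0|}$. For $B\ge B_0=C_2+3$, the sum over $P\ne P_0$ is at most $2p^{-2}$.

For $P=P_0$, (S.8) shows that $\|g\|+|D-D_0|\le C\delta$ except with probability $p^{-2}$. A union bound over $i$ now gives, with high posterior probability,
$$\mathscr D=\mathscr D_0,\qquad\max_i\big(\|\ell_i-\ell_{0i}\|+|D_i-D_{0i}|\big)\le C\delta.$$

On this event each row of $L-L_0$ has at most $k$ nonzero entries. The Cauchy–Schwarz inequality gives $\|L-L_0\|\le C\sqrt k\,\delta$. Moreover $\|L_0\|\le M$, and each column of $\Omega$ and of $\Omega_0$ lies in the same set of at most $k+1$ coordinates. Therefore
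$$\|\Omega-\Omega_0\|\le C\sqrt k\,\delta,\qquad\max_j\|(\Omega-\Omega_0)e_j\|_1\le Ck\delta.\tag{S.9}$$
In particular, $\max_j\|w_j(\Omega)-w_{0j}\|_1\le Ck\delta\to0$ and $\Omega_{jj}\in[1/(2M),2M]$. So (R3) holds.

**Step 3: the size of $v$.** Condition on such an $\Omega$, on $\sigma^2$ and on $v_{-l}$, and integrate out $u$. The posterior of $v_l$ is its prior reweighted by $m(y-v_lX\Omega e_l)$, for a fixed vector $y$.

By (S.4), this weight is at most $p^{Ck}e^{\lambda|v_l|/2}m(y)$. The atom at zero makes the normalizing constant at least $m(y)/2$. So $|v_l|>x$ has probability at most $4p^{Ck}e^{-\lambda x/2}$.

Hence $\|v\|_\infty\le Ck\log p/\lambda$ with high posterior probability. By Lemma 2,
$$\|v\|^2\le\|v\|_1\|v\|_\infty\le Ck.$$

**Step 4: conclusion.** Write $\beta=(u+\Omega_0v)+\zeta$ with $\zeta=(\Omega-\Omega_0)v$. By (S.9), Step 3 and Lemma 2,
$$\|\zeta\|\le Ck\delta,\qquad\|\zeta\|_1\le Ck\delta\sqrt{n/\log p}.$$
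Then (S.2) gives $\|X\zeta\|+\sqrt n\|\zeta\|_\infty=o(\sqrt n)$. By Lemma 2 and the choice of $A_0$, (R2) holds with $\mathcal A=\{e_l,\Omega_0e_l:l\le p\}$. Lemma 2 also gives (R1).

By (S.1), $\|X\Omega e_j\|^2\le Cn$ for all $j$. So Lemma 2 gives $|w_j(\Omega)^TX^TR|\le C\lambda$. Therefore
$$|Z_j^TR|\le|w_j(\Omega)^TX^TR|+\|w_j(\Omega)-w_{0j}\|_1\|X^TR\|_\infty\le C\lambda.$$
Proposition 1 now yields $\|\beta-\beta_0\|_\infty\le C\lambda/n$. ∎

### S4. Proof of Theorem 2

Put $d_j=\hat w_j-w_{0j}$ and $\delta_N=\sqrt{k\log p/N}$. The $j$th entry of $d_j$ is zero, so $d_j^T\Sigma_0w_{0j}=0$. Optimality of $\hat w_j$, and (S.1) applied to $\Gamma$, give
$$0\ge d_j^T\Gamma d_j+2d_j^T\Gamma w_{0j}\ge\|d_j\|^2/(2M)-C\delta_N\|d_j\|.$$
So with probability tending to one, $\|d_j\|\le C\delta_N$ and $\|d_j\|_1\le C\sqrt k\,\delta_N$ for all $j$.

Condition on such a reference sample. The vectors $\hat w_j$ are now fixed. With probability tending to one, $\|X\hat w_j\|^2\le Cn$ and $\|Xd_j\|\le C\sqrt n\,\delta_N$ for all $j$.

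The posterior is the joint posterior for a prior that fixes $\Omega=\Omega_0$, since the likelihood of $X$ then cancels. Thus (R3) is trivial. Lemma 2 gives (R1), and it gives (R2) with $\zeta=0$ and $\mathcal A=\{e_l,\hat w_l:l\le p\}$. It also gives
$$|Z_j^TR|\le C\lambda+\min\big\{\|d_j\|_1\|X^TR\|_\infty,\ \|Xd_j\|\|R\|\big\}\le Cn\,r_{n,N}.$$
Apply Proposition 1. ∎

### S5. Proofs of Theorems 3 and 4

In this section $(x,y)$ is one observation, with coordinates $x^{(j)}$. Fix $0\le\kappa\le1/\sqrt2$ and $0<\vartheta\le1$. For $S\subseteq\{2,\dots,p\}$ with $|S|=k$, define the law $P_S$ by
$$U=k^{-1/2}\sum_{j\in S}x^{(j)},\qquad x^{(1)}=\kappa U+\sqrt{1-\kappa^2}\,z,\qquad y=\vartheta U+\epsilon,$$
where $x^{(2)},\dots,x^{(p)},z,\epsilon$ are independent standard normal variables.

Under $P_S$ we have $\beta_{01}=0$. The only edges run from $S$ to vertex 1, with weights of magnitude $\kappa/\sqrt k$. The eigenvalues of $\Sigma_0$ lie in $[1-\kappa,1+\kappa]$. Let $P_{\rm mix}$ be the average over $S$ of the laws of the whole sample.

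Let $P_*$ have $\Omega_0=I$, $\beta_0=\kappa\vartheta e_1$ and $\sigma_0^2=1+\vartheta^2(1-\kappa^2)$. The pair $(x^{(1)},y)$ has the same law under $P_*$ and under every $P_S$.

**Lemma 3.** *Suppose that in row $i$ we observe $x^{(2)},\dots,x^{(p)}$ and a subvector $V_i$ of $(x^{(1)},y)$. Let $a_i$ be the squared multiple correlation of $U$ with $V_i$ under $P_S$. If $a_i\le1/2$, $\sum_ia_i\le\frac14k\log p$ and $k\le p^{1/5}$, then the total variation distance between the laws of these observations under $P_{\rm mix}$ and $P_*$ tends to zero.*

*Proof.* Let $S,S'$ be independent uniform sets and put $J=|S\cap S'|$. By Mehler's formula, the likelihood ratios of row $i$ for $S$ and $S'$ have inner product $(1-a_iJ/k)^{-1}$ under $P_*$. So
$$1+\chi^2=E\prod_i(1-a_iJ/k)^{-1}\le E\,p^{J/2}\le\Big(1+\frac{k\sqrt p}{p-1}\Big)^k\to1.$$
The last inequality is the comparison of hypergeometric and binomial moment generating functions. ∎

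**Proof of Theorem 3.** Take
$$\vartheta^2=\tfrac1{16}\min\{1,k\log p/n\},\qquad\kappa^2=\tfrac1{32}\min\{1,k\log p/N\}.$$
Rows with a response have $a_i\le2\kappa^2+\vartheta^2$, and reference rows have $a_i=\kappa^2$. Since $N\ge n$, Lemma 3 applies. The coefficient $\beta_{01}$ equals $\kappa\vartheta$ under $P_*$ and zero under each $P_S$. So any estimator has error at least $\kappa\vartheta/2$, with probability at least $1/2-o(1)$, under one of these laws. This gives the second term of $r_{n,N}$.

For the first term, repeat the argument with $k=1$, $\kappa=0$ and $\vartheta^2=\log p/(16n)$. Then $\Omega_0=I$ under all the laws. Also $\|\beta_0\|_\infty$ equals $\vartheta$ under $P_S$ and zero under $P_*$. ∎

**Proof of Theorem 4.** Take $\kappa=1/\sqrt2$ and $\vartheta^2=k\log p/(16n)$. Then $P_*$ is the law in the theorem, and each $P_S$ satisfies the stated assumptions.

Put $F=\psi_{\{1\}}$ and $H=\sum_{\gamma\not\ni1}\psi_\gamma$. By hypothesis, there is a sequence $T_n\to\infty$ with
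$$\alpha_n=P_*(F\le T_nH)\to0.$$
Let $\eta_n=\sqrt{\alpha_n}+1/n$. Let $\phi(Y)$ be a conditional $(1-\eta_n)$-quantile of $H$ given $Y$ under $P_*$, so that
$$P_*(H>\phi\mid Y)\le\eta_n\le P_*(H\ge\phi\mid Y).$$
By locality, $F$ and $H$ are conditionally independent given $Y$ under $P_*$. Hence $\alpha_n\ge\eta_nP_*(F\le T_n\phi)$, and so $P_*(F\le T_n\phi)\to0$.

The event $\{F\le T_n\phi\}$ depends only on $(Y,X_1)$, so it has the same probability under $P_{\rm mix}$. The event $\{H>\phi\}$ depends only on $(Y,X_{-1})$. Lemma 3 with $V_i=y$ and $a_i\le\vartheta^2$ shows that its $P_{\rm mix}$-probability also tends to zero.

Outside these two events, $\pi(1\notin\gamma)\le H/F<1/T_n$. Thus the expectation of $\pi(1\notin\gamma)$ tends to zero under $P_{\rm mix}$. It therefore does so under $P_S$ for some sequence of sets $S$. ∎
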